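# One rank estimator for all non-Gaussian ARMA processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a possibly noncausal and noninvertible ARMA model by globally minimizing the normal-scores rank dispersion of the residuals, divided by a Jacobian. For every non-Gaussian i.i.d. noise $Z_t$ with $E\log^+|Z_t|<\infty$, the error is $O_P((\sum_{t\le n}Z_t^2)^{-1/2})$, and the orders and root locations are selected consistently. No density, symmetry, mean or tail regularity is assumed. The rate is always at least $n^{1/2}$, and is $n^{1/\alpha}$ for Pareto-type tails of index $\alpha<2$. The rate theorem also holds for structural VARMA models with $1+\varepsilon$ moments. Under mild regularity the scalar estimator is asymptotically normal and strictly more efficient than a Gaussian likelihood estimator that is told the root locations. No other odd square-integrable score is globally consistent for all non-Gaussian laws.

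## 1. Introduction

Second-order methods cannot tell on which side of the unit circle the roots of an ARMA model lie. Andrews, Davis and Breidt [1] studied Jaeckel's rank estimator [13] for all-pass models in order to locate these roots without knowing the noise law. They proved that *some sequence of local minimizers* is asymptotically normal. They assumed finite variance, a uniformly continuous density, and an inequality (their A5) linking the score function to the unknown law. The underlying question is whether one procedure works for every non-Gaussian law.

The best previous results known to me are the following.

* **Finite variance.** Likelihood theory for a known density is in [17], and adaptive estimation for noncausal autoregressions is in [10]. Least absolute deviations and log-concave likelihood are treated in [4, 7], under restrictions on the noise law. Velasco and Lobato [25] obtain global identification from third and fourth cumulants. Velasco [23] avoids higher-order moments and parametric assumptions by using characteristic functions of residuals. He obtains consistency and root-$n$ normality, and discusses efficient weighting.
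* **Infinite variance.** Results in [2, 3, 9, 26] assume noise that is stable or in a stable domain of attraction. Stable maximum likelihood has rate $n^{1/\alpha}$ [2].
* **Structural VARMA.** Identification and estimation in [11, 24] use higher moments and nonzero cumulants.
* **Static mixtures.** The Wasserstein distance to the Gaussian, which for standardized data is equivalent to the normal-scores dispersion, was recently proposed for independent component analysis of i.i.d. vectors. Laplante, Ambroise and Humbert [16] prove global consistency with more than four moments. Jha, Besserve and Buchholz [14] prove root-$n$ normality of a local optimizer for smooth finite-variance sources.

Theorem 1 and Corollary 2 answer the question. A single global estimator covers all the univariate cases above, as well as discrete laws, singular laws and laws with no finite power moment. It attains both the $n^{1/2}$ and the $n^{1/\alpha}$ rates without knowing the tails. Theorem 3 extends the Chernoff–Savage phenomenon [6, 12] to noncausal and noninvertible models. Theorem 4 shows that the theorem of [1] cannot be made global for any score it allows.

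Several ingredients are known. That mixing brings a law closer to the Gaussian is the principle of minimum entropy deconvolution [8]. Criteria of the form "dispersion over Jacobian" appear in [18]. For finite variance, Lemma 7 is Tanaka's inequality [21, 15]. The main new step is Proposition 9, a sample version of that inequality which is accurate to $O_P(1/n)$ for an arbitrary law.

## 2. Results

### Model

Fix an integer $N$ and $0<r<1$. Let $\mathcal R(N,r)$ consist of the ratios of real polynomials of degree at most $N$ whose denominator has no zero in $r<|z|<1/r$. We identify such a function with its Laurent coefficients on the unit circle. The $\ell^2$ and $\ell^1$ norms of coefficients are $\|\cdot\|$ and $\|\cdot\|_1$.

A *model* $\mathcal M$ is any set of $d\times d$ matrices with entries in $\mathcal R(N,r)$ and determinant not identically zero. It need not be bounded. With $B$ the backshift, the data are
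$$X_t=\Pi_0(B)^{-1}Z_t,\qquad \Pi_0\in\mathcal M,\quad \det\Pi_0(z)\ne0\text{ for }|z|=1.$$
For ARMA models, $d=1$ and $\Pi=\phi/\theta$.

**Assumption N.** The variables $Z_{k,t}$ ($1\le k\le d$, $t\in\mathbb Z$) are independent, and identically distributed in $t$. None is Gaussian or constant. If $d=1$, then $E\log^+|Z_t|<\infty$. If $d\ge2$, then $E|Z_{k,t}|^{1+\varepsilon}<\infty$ for some $\varepsilon>0$.

The logarithmic moment is necessary for an ARMA process with a nontrivial autoregressive part to exist [5].

### Estimator

We observe $X_t$ for $1-b\le t\le n+b$, where $b=\lceil\log^2n\rceil$. For a row $\pi$ of $\Pi\in\mathcal M$, let $\hat Z(\pi)=(\pi(B)X_t)_{t=1}^n$, with unobserved values replaced by zero. Let $\Phi$ be the standard normal distribution function. For $y\in\mathbb R^n$ put
$$D_n(y)=\frac1n\sum_{i=1}^ns_i\,y_{(i)},\qquad s_i=n\int_{(i-1)/n}^{i/n}\Phi^{-1}(v)\,dv.$$
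This is Jaeckel's dispersion with normal scores. If $\Pi$ has rows $\pi_1,\dots,\pi_d$, set
$$J_n(\Pi)=\frac{\prod_iD_n(\hat Z(\pi_i))}{\mathfrak m(\Pi)},\qquad \mathfrak m(\Pi)=\exp\int_0^1\log|\det\Pi(e^{2\pi\mathrm i\omega})|\,d\omega.$$
Let $\hat\Pi\in\mathcal M$ be any estimator with $J_n(\hat\Pi)\le\inf_{\mathcal M}J_n+n^{-2}$.

Call a matrix *trivial* if each row and each column has exactly one nonzero entry, of the form $cz^j$. Such matrices rescale, delay and permute the noise components, so they cannot be identified. Put
$$V_k=\Big(\sum_{t=1}^nZ_{k,t}^2\Big)^{1/2}.$$

**Theorem 1.** Under Assumption N there are random trivial matrices $\Lambda_n$ such that
$$\hat\Pi=\Lambda_n(\mathrm{Id}+U_n)\Pi_0,$$
where the $k$th column of $U_n$ has norm $O_P(1/V_k)$. Moreover, $\inf_{\mathcal M}J_n=J_n(\Pi_0)+O_P(1/n)$.

Always $1/V_k=O_P(n^{-1/2})$. If the variance is infinite, then $1/V_k=o_P(n^{-1/2})$. If $P(|Z_{k,t}|>x)\sim cx^{-\alpha}$ with $0<\alpha<2$, then $1/V_k=O_P(n^{-1/\alpha})$.

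For $d=1$, let $\mathcal M_{p,q}$ consist of all $\phi/\theta$ with $\deg\phi\le p$, $\deg\theta\le q$, $\phi(0)=\theta(0)=1$, and $\theta\neq0$ on $r<|z|<1/r$. Suppose $\Pi_0=\phi_0/\theta_0\in\mathcal M_{p_0,q_0}$, where $\phi_0,\theta_0$ are coprime and have exact degrees $p_0,q_0$.

**Corollary 2.** Assume N.

(i) In $\mathcal M_{p_0,q_0}$, we have $\|\hat\phi-\phi_0\|+\|\hat\theta-\theta_0\|=O_P(1/V_1)$. In particular, the numbers of roots inside the unit circle are estimated consistently.

(ii) Over any fixed finite set of orders containing $(p_0,q_0)$, the minimizer of
$$\log\inf_{\mathcal M_{p,q}}J_n+(p+q)\frac{\log n}{n}$$
equals $(p_0,q_0)$ with probability tending to one.

Both statements also hold for the all-pass models $\Pi=\phi(z)/\phi(1/z)$, with $q=p$ and $\phi\ne0$ on $|z|<1/r$.

For the limit law, let $\vartheta$ be the coefficient vector of the ARMA or all-pass model of true order. Assume $\vartheta_0$ is an interior point. Write
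$$\partial_\vartheta\log\Pi_\vartheta(z)\big|_{\vartheta_0}=\sum_jc_jz^j,\qquad \mathsf P=\sum_{j\ne0}c_jc_j',\qquad \mathsf S=\sum_{j\ne0}c_jc_{-j}'.$$
Let $I=\Phi'\circ\Phi^{-1}$, with $I(0)=I(1)=0$.

**Theorem 3.** Assume N, $d=1$, and $EZ_t^2\log^+|Z_t|<\infty$. Suppose the noise distribution $F$ has a density $f\le C\{F(1-F)\}^\gamma$ for some $\gamma\in(0,1]$. Put
$$\sigma^2=\operatorname{Var}Z_t,\qquad K=\int I(F)\,dx,\qquad L=\int\frac{f^2}{I(F)}\,dx.$$
Then $\sqrt n(\hat\vartheta-\vartheta_0)\Rightarrow\mathrm N(0,\Sigma)$, where
$$\Sigma=H^{-1}\Omega H^{-1},\qquad H=\sigma^2L\,\mathsf P+K\mathsf S,\qquad\Omega=\sigma^2\mathsf P+K^2\mathsf S.$$
Furthermore, $K<\sigma$, $\mathsf P$ is positive definite, and
$$\Sigma^{-1}\succeq(\mathsf P+\mathsf S)+(\sigma^2/K^2-1)\,\mathsf P.\tag{1}$$

Here $\mathsf P+\mathsf S=\sum_{j>0}(c_j+c_{-j})(c_j+c_{-j})'$ is Whittle's information matrix. It is the asymptotic precision of Gaussian likelihood when the root locations are known. For all-pass models $\mathsf S=-\mathsf P$, and $\Sigma$ reduces to the formula in [1].

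Every Hölder continuous density on $\mathbb R$ satisfies the density condition. Indeed, Hölder exponent $\nu$ gives $\min(F,1-F)\ge cf^{1+1/\nu}$.

**Theorem 4.** Let $\lambda\in L^2(0,1)$ be nondecreasing, with $\lambda(1-v)=-\lambda(v)$, and not a.e. a multiple of $\Phi^{-1}$. Fix any causal all-pass model with $\phi_0\not\equiv1$. There is a symmetric non-Gaussian noise law, with a smooth positive density and Gaussian tails, for which global minimizers of Jaeckel's dispersion with score $\lambda$ are inconsistent. If $\lambda$ satisfies A1 and A4 of [1], the law can be chosen so that all of A1–A5 hold.

**Scope.** Candidate moving-average roots must keep a fixed, arbitrarily small distance from the unit circle. The results are pointwise in the noise law. I do not claim semiparametric efficiency or a fast algorithm for the global minimum.

## 3. Preliminaries

In displayed bounds, $O_P$ and $o_P$ terms are uniform in the filters and in the variables $x,v,\tau$. "Whp" means with probability tending to one. For vectors in $\mathbb R^n$, write $\operatorname{av}y=n^{-1}\sum y_t$, $\langle v,y\rangle=n^{-1}\sum v_ty_t$, and $|y|_n^2=\langle y,y\rangle$.

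### 3.1 The dispersion

The function $I$ is concave and symmetric about $1/2$. It satisfies $I''=-1/I$, and $I(v)\sim v\sqrt{2\log(1/v)}$ as $v\to0$. The scores increase and sum to zero, and
$$|s|_n\le1,\qquad s_n=-s_1=O(\sqrt{\log n}),\qquad\sum_{l>i}s_l=nI(i/n).$$
Put $x_i=\Phi^{-1}(i/n)\in[s_i,s_{i+1}]$. If $F_y$ is the empirical distribution function of $y$, summation by parts gives
$$D_n(y)=\sum_{i=1}^{n-1}\Phi'(x_i)(y_{(i+1)}-y_{(i)})=\int I(F_y)\,dx.\tag{2}$$
Also, $D_n(y)$ is the maximum of $\langle v,y\rangle$ over permutations $v$ of the scores. So $D_n$ is a seminorm that vanishes on constants, and $D_n(y)\le s_n\operatorname{av}|y|$.

For a random variable $Y$, put $D(Y)=\int I(F_Y)\,dx$. This is finite if $E|Y|^{1+\varepsilon}<\infty$. For a standard normal $G'$ and an event $A$, we have $E[G'1_A]\le I(P(A))$, with equality only for upper level sets of $G'$. Integrating over level sets of $Y$ shows that if $D(Y)<\infty$, then $E|Y|<\infty$, $E|(Y-\operatorname{med}Y)G'|\le2D(Y)$, and
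$$E[YG']=\int E[G'1\{Y>x\}]\,dx\le D(Y).\tag{3}$$
Equality holds exactly when $Y$ is a nondecreasing function of $G'$. Thus $D$ is a maximum over couplings, and is subadditive.

### 3.2 Filters

**Lemma 5.** For $r<\rho<1$ there is a $C$ such that $|a_j|\le C\rho^{|j|}\|a\|$ for all $a\in\mathcal R(N,r)$.

*Proof.* By homogeneity, write $a=p/q$ with $\|p\|=\|q\|=1$. The admissible $q$ form a compact set, by Hurwitz's theorem. So $|a|\le C$ on the circles of radii $\rho$ and $1/\rho$, and Cauchy's estimate gives $|a_j|\le C\rho^{|j|}$. Finally, $\|a\|\ge\|p\|/\sup_{|z|=1}|q|\ge(N+1)^{-1/2}$. ∎

Index the coefficients of a row filter by $\alpha=(k,j)$, for component $k$ and lag $j$. Let $e_\alpha$ be the coordinate vectors, and put $a_k=(a_{k,j})_j$. For suitable $C_0$ and $\rho<1$, Lemma 5 places every row of every $\Pi\Pi_0^{-1}$, $\Pi\in\mathcal M$, in the cone
$$\mathcal U=\{a:\ |a_{k,j}|\le C_0\rho^{|j|}\|a_k\|\text{ for all }k,j\}.$$
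The set $\mathcal W=\{a\in\mathcal U:\|a\|=1\}$ is compact in $\ell^1$. Since $\|a_k\|^2\le\max_j|a_{k,j}|\,\|a_k\|_1$, there are $c_0\in(0,1]$ and $m_0$ with
$$\max_j|a_{k,j}|=\max_{|j|\le m_0}|a_{k,j}|\ge c_0\|a_k\|\qquad(a\in\mathcal U).\tag{4}$$
All statements about $\mathcal U$ below hold for any fixed $C_0$ and $\rho<1$.

### 3.3 Reduction to cyclic shifts

Write $Z_{k,t}=T_k(G_{k,t})$, with $T_k$ nondecreasing and $G_{k,t}$ independent standard normal variables. Let $\check Z^\alpha=(Z_{k,t-j})_{t=1}^n$.

For $|j|<n/2$, let $Z^\alpha$ and $G^\alpha$ be the *cyclic* shifts by $j$ of $(Z_{k,t})_{t=1}^n$ and $(G_{k,t})_{t=1}^n$. For $|j|\ge n/2$, put $Z^\alpha=0$. Write $aZ=\sum a_\alpha Z^\alpha$, and define $a\check Z$ likewise.

**Lemma 6.** If $\pi$ is a row of $\Pi\in\mathcal M$ and $a=\pi\Pi_0^{-1}$, then
$$|D_n(\hat Z(\pi))-D_n(a\check Z)|\le\|a\|\,o_P(1/n).$$
For $u\in\mathcal U$ and all $y\in\mathbb R^n$,
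$$|D_n(y+u\check Z)-D_n(y+uZ)|\le\|u\|\,O_P(s_n/n).$$

*Proof.* By the logarithmic moment, geometrically weighted sums of $|Z_t|$, and hence of $|X_t|$, converge almost surely. By stationarity and Lemma 5, the coordinates of $\hat Z(\pi)-a\check Z$ are uniformly at most $\|\pi\|\rho^bO_P(1)$. Since $\|\pi\|\le C\|a\|$, the first bound follows.

Let $\Xi_j$ be the sum of $|Z_{k,t}|$ over all $k$ and all $t$ within distance $|j|$ of $0$ or $n$. Then $\sum_t|\check Z_t^\alpha-Z_t^\alpha|\le\Xi_j$, and $\sum_j\rho^{|j|}\Xi_j=O_P(1)$. This gives the second bound. ∎

The quantities $D_n(a\check Z)$ and $D_n(aZ)$ do not depend on the location of the noise. We therefore center every component that has finite variance. This changes $V_k$ by a factor converging to a positive constant.

Put $K_{n,k}=D_n(Z^{(k,0)})$. There are two cases.

* **Case I:** every $D(Z_{k,t})$ is finite. Since $J_n$ is invariant under row scaling, we normalize $D(Z_{k,t})=1$.
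* **Case II:** $d=1$ and $D(Z_t)=\infty$.

Fix a component $k_0$. Write $\alpha_0=(k_0,0)$, $Z=Z^{\alpha_0}$, $G=G^{\alpha_0}$ and $K_n=K_{n,k_0}$. Let $g_t=s_{\operatorname{rk}(t)}$, where $\operatorname{rk}(t)$ is the rank of $G_t$. Then $K_n=\langle g,Z\rangle$, even if $Z$ has ties. For fixed $M$,
$$\max_{t:|G_t|\le M}|g_t-G_t|=O_P(n^{-1/2}),\qquad\max_t|g_t-G_t|=O_P(1).\tag{5}$$
The first bound follows from the Kolmogorov–Smirnov bound. For the second, the uniform order statistics $U_{(i)}=\Phi(G_{(i)})$ satisfy $\max_i|\log(nU_{(i)}/i)|=O_P(1)$ [20, Ch. 10]. Now use symmetry and the bound $|\Phi^{-1}(v)-\Phi^{-1}(v')|\le C|\log(v/v')|$ on $(0,3/4]$.

In Case II we also have
$$K_n\xrightarrow{P}\infty,\qquad\langle|g|,|Z|\rangle=K_n+O_P(1),\qquad\operatorname{av}|Z|=o_P(K_n).\tag{6}$$
The first claim is Fatou's lemma in (2). The second holds because $g_t(Z_t-\operatorname{med}Z)\ge0$ for the sample median. For the third, $\operatorname{av}|Z|\le M^{-1}\langle|g|,|Z|\rangle+O_P(1)$ for every $M$.

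### 3.4 Two permutation bounds

Let $\mathcal O$ be the $\sigma$-field generated by the order statistics of the $d$ Gaussian samples. Given $\mathcal O$, these samples are independent uniform random permutations. Hence, if $\alpha\ne\beta$ and $v_t,y_t\ge0$ are $\mathcal O$-measurable functions of $G_t^\alpha$ and $G_t^\beta$ respectively, then
$$E[v_ty_t\mid\mathcal O]\le2\,\operatorname{av}v\,\operatorname{av}y.\tag{7}$$
If $v_t$ is an $\mathcal O$-measurable function of $G_t$ with $\operatorname{av}v=0$, and $\alpha\ne\alpha_0$, then
$$E[\langle v,Z^\alpha\rangle^2\mid\mathcal O]\le C|v|_n^2|Z^\alpha|_n^2/n.\tag{8}$$
To prove (8), expand the square. At most $3n$ pairs $(t,t')$ involve a repeated Gaussian variable; bound these by Cauchy–Schwarz and (7). For any other pair, condition also on $G_t^\alpha$ and $G_{t'}^\alpha$. Sampling without replacement from a zero-sum population, with at most two values removed, gives $|E[v_tv_{t'}\mid\cdots]|\le C|v|_n^2/n$.

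## 4. The global limit

Put $\mathcal N(a)=D(\sum a_{k,j}Z_{k,-j})$ in Case I, and $\mathcal N(a)=\|a\|_1$ in Case II. In both cases $\mathcal N$ is Lipschitz on $\ell^1$.

**Lemma 7.** If $a\in\ell^1$ and $\|a\|=1$, then $\mathcal N(a)\ge1$, with equality only for $a=\pm e_\alpha$.

*Proof.* Case II is clear. In Case I, put $Y=\sum a_{k,j}Z_{k,-j}$ and $G'=\sum a_{k,j}G_{k,-j}$. By (3), $D(Y)\ge E[YG']=\sum a_\alpha^2=1$.

Suppose equality holds and $0<|a_\alpha|<1$ for some $\alpha=(k,j)$. Then $Y=T(G')$ with $T$ nondecreasing. Condition on the independent nondegenerate normal variables $x=a_\alpha G_{k,-j}$ and $y=G'-x$. This gives
$$T(x+y)=a_\alpha T_k(x/a_\alpha)+h(y)\quad\text{for a.e. }(x,y),$$
with $h$ locally integrable. The mixed distributional derivative gives $T''=0$. So $T_k$ is affine, which contradicts non-Gaussianity. ∎

**Lemma 8.** We have $\sup_{a\in\mathcal W}|D_n(aZ)/K_n-\mathcal N(a)|\to0$ in probability. In Case I, also $K_{n,k}\to1$ in probability for every $k$.

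*Proof.* Since $D_n(aZ)\le\|a\|_1\max_kK_{n,k}$ and $\mathcal W$ is compact, it suffices to treat a fixed $a$ supported on $|j|\le m$.

*Case I.* Let $F_n$ be the empirical distribution function of $aZ$, and $F_a$ its expectation, which is the same for all large $n$. Finite-range dependence gives $F_n(x)\to F_a(x)$ in probability. Dominated convergence then gives $E\int(I(F_a)-I(F_n))_+\to0$. By concavity, $EI(F_n)\le I(F_a)$. Hence $E\int|I(F_n)-I(F_a)|\to0$, and $D_n(aZ)\to\mathcal N(a)$. The choice $a=e_{(k,0)}$ gives $K_{n,k}\to1$.

*Case II.* Only the lower bound is needed. Fix $\eta>0$, put $\ell=2m+1$, and take $M$ large. Call $t$ *isolated* if $|G_t|>M$ and $|G_{t'}|\le M$ for every other $t'$ within cyclic distance $2m$. For isolated $t$ and $|j|\le m$, set $v_{t+j}=\operatorname{sign}(a_j)g_t$. Set $v=0$ elsewhere.

Each score is used at most $\ell$ times in $v$. So any $\xi n$ coordinates of $v$ have absolute sum at most $2\ell nI(\xi/2\ell)$. Whp the support of $v$ has size at most $2\ell nP(|G_1|>M)$. Also $2\ell I(\xi/2\ell)/I(\xi)\to1$ as $\xi\to0$. Thus, for large $M$, whp
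$$\frac1n\sum_{t\in S}|v_t|\le(1+\eta)I(|S|/n)\qquad\text{whenever }|S|\le n/2.$$
Integrate this over the level sets of $aZ$ on both sides of its median, which is $O_P(1)$. By (2),
$$\langle v,aZ\rangle\le(1+\eta)D_n(aZ)+O_P(1).$$

On the other hand, $(aZ)_{t+j}=a_jZ_t+O(1)$ for isolated $t$. Therefore
$$\langle v,aZ\rangle\ge\|a\|_1\Big(K_n-\frac1n\sum_t|g_tZ_t|\sum_{0<|j|\le2m}1\{|G_{t-j}|>M\}\Big)-O(1).$$
By (6), (7) and Markov's inequality, for large $M$ and $n$ the double sum term is at most $\eta K_n$ with probability at least $1-\eta$. Divide by $K_n\to\infty$ and let $\eta\to0$. ∎

## 5. The local inequality

Put $\|u\|_V=\max_kV_k\|u_k\|$.

**Proposition 9.** Let $\delta_n\to0$. Uniformly over $u\in\mathcal U$ with $u_{\alpha_0}=0$ and $\|u\|\le\delta_n$,
$$D_n(Z+uZ)\ge K_n\sqrt{1+\|u\|^2}+\frac{\|u\|_V-O_P(1)}n.$$

The proof tests $Z+uZ$ against a perturbation of the score vector $g$. The main estimate concerns only the Gaussian variables, so it needs no regularity of the noise law.

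### 5.1 Perturbing the scores

Fix $M\ge1$, and let $\mathcal C=\{t:|G_t|\le M\}$ and $p_M=P(|G_1|\le M)$. Let $h_t$ be a fixed measurable function of finitely many $G_t^\alpha$ with $\alpha\ne\alpha_0$. No integrability is assumed. Let $\bar h$ be the mean of $h$ over $\mathcal C$, and put
$$h_t^\circ=h_t-\bar h,\qquad\tilde h_t=h_t^\circ1\{t\in\mathcal C\}.$$
Then $\sum\tilde h_t=0$ and $|\tilde h|_n\le|h|_n$, and whp $|\bar h|\le2|h|_n$. Define
$$\mathcal E(x,\tau)=\frac1n\sum_t\big[(g_t+\tau\tilde h_t-x)_+-(g_t-x)_+\big].$$

**Lemma 10.** For all $y\in\mathbb R^n$ and $\tau\in\mathbb R$,
$$D_n(y)-\langle g,y\rangle\ge\tau\langle\tilde h,y\rangle-\sum_{i=1}^{n-1}\mathcal E(x_i,\tau)(y_{(i+1)}-y_{(i)}).\tag{9}$$
Uniformly in $x$ and $\tau$,
$$\mathcal E(x,\tau)\le\frac{\tau^2}{2n}\sum_t(h_t^\circ)^2\{\Phi'(x)+|\tau h_t^\circ|\}+|\tau|\,|h|_nO_P(n^{-1/2}).\tag{10}$$
Whp, for all $\tau$ and all $|x|\ge M+1$,
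$$\mathcal E(x,\tau)\le\frac1n\sum_t(|\tau\tilde h_t|+M+1-|x|)_+.\tag{11}$$
Finally,
$$\langle\tilde h,Z\rangle=|h|_nO_P(n^{-1/2}).\tag{12}$$

*Proof.* Put $v=g+\tau\tilde h$. Since $s_i\le x_i\le s_{i+1}$, the sum of any $n-i$ coordinates of $v$ is at most
$$(n-i)x_i+\sum_t(v_t-x_i)_+=n\Phi'(x_i)+n\mathcal E(x_i,\tau).$$
As $\sum v_t=0$, summation by parts and (2) give (9).

Whp $|g_t|\le M+1$ on $\mathcal C$, which gives (11) for positive $x$. For negative $x$, use also $z_+=z+(-z)_+$ and $\sum\tilde h_t=0$.

For (10), let $\mu(x)=P(|G_1|\le M,\ G_1>x)$. We claim that for each of the weights $w_t=1$, $h_t$ and $|h_t|$,
$$\sup_{x,v\in\mathbb R}\Big|\frac1n\sum_tw_t\big[1\{t\in\mathcal C,\ G_t+vh_t>x\}-\mu(x-vh_t)\big]\Big|=|w|_nO_P(n^{-1/2}).\tag{13}$$
Suppose $h_t$ involves only lags $|j|\le m$. Partition the time indices into at most $2m+1$ classes, within each of which cyclic distances exceed $m$. For one class, condition on all Gaussian variables except the $G_t$ with $t$ in that class. On the class, $h_t$ and $w_t$ are then constants, and the $G_t$ are independent. Half-planes form a VC class. So symmetrization and the uniform entropy bound [22, §§2.2, 2.3, 2.6] show that the conditional expected supremum of the unnormalized class sum is at most $C(\sum w_t^2)^{1/2}$, with the sum taken over the class. This proves (13).

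Next consider $n^{-1}\sum\tilde h_t1\{g_t+v\tilde h_t>x\}$. By (5), replacing $g_t$ by $G_t$ changes the indicator only when $G_t+vh_t$ lies in an interval of length $O_P(n^{-1/2})$ that does not depend on $t$. By (13) and the Lipschitz continuity of $\mu$, the resulting error is $|h|_nO_P(n^{-1/2})$. A second use of (13) gives
$$\frac1n\sum_t\tilde h_t1\{g_t+v\tilde h_t>x\}=\frac1n\sum_th_t^\circ\,\mu(x-vh_t^\circ)+|h|_nO_P(n^{-1/2}).$$
Letting $x\to-\infty$ shows that $\operatorname{av}h^\circ=|h|_nO_P(n^{-1/2})$. So we may subtract $\mu(x)$ from $\mu(x-vh^\circ_t)$ on the right. Now use $|\mu(x-z)-\mu(x)|\le|z|(\Phi'(x)+|z|)$, and integrate over $v$ from $0$ to $\tau$. This gives (10).

For (12), put $\zeta_t=(Z_t-E[Z_t\mid|G_t|\le M])1\{t\in\mathcal C\}$. This is a bounded, centered function of $G_t$, and $\langle\tilde h,Z\rangle=\langle h,\zeta\rangle-\bar h\operatorname{av}\zeta$. The same conditioning and Chebyshev's inequality finish the proof. ∎

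### 5.2 Proof of Proposition 9

Write $y=Z+uZ$ and $R(u)=D_n(y)-\langle g,y\rangle\ge0$, so that
$$D_n(y)=K_n+\langle g,uZ\rangle+R(u).$$
By (8) and the definition of $\mathcal U$,
$$n|\langle g,uZ\rangle|\le O_P(1)\|u\|_V.\tag{14}$$
For $\|u\|\le1$ we have $|y_t|\le|Z_t|+C_0\sum_\alpha\rho^{|j|}|Z_t^\alpha|$. The laws of these bounds are tight, uniformly in $t$ and $n$. Markov's inequality, applied to the number of large coordinates, gives for every fixed $M'$
$$\sum_{i:|x_i|\le M'}(y_{(i+1)}-y_{(i)})=O_P(1).\tag{15}$$

We prove two lower bounds:

**(a)** For every constant $A$, $\ nR(u)\ge A\|u\|_V-O_P(1)$.

**(b)** For some constant $c>0$, $\ R(u)\ge(\tfrac12+c)K_n\|u\|^2-O_P(1/n)$.

It suffices to prove each on events of limiting probability at least $1-\eta$, for arbitrary $\eta>0$. The threshold $M$ may depend on $\eta$.

*Proof of (a).* Put $\sigma_k=V_k/\sqrt n$. Fix $\beta=(k,j)\ne\alpha_0$ and take $h=Z^\beta$. If component $k$ has infinite variance, then $\sigma_k\to\infty$. For every $M'$,
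$$\operatorname{av}|h|\le M'+\sigma_k(\operatorname{av}1\{|h|>M'\})^{1/2},$$
so $\operatorname{av}|h|=o_P(\sigma_k)$. If the variance is finite, then $\bar h\to0$ by our centering. In either case $\bar h=o_P(\sigma_k)$.

For fixed $\alpha=(k',j')\notin\{\alpha_0,\beta\}$, we have $\langle\tilde h,Z^\alpha\rangle=o_P(\sigma_k\sigma_{k'})$. If both variances are finite, this is the law of large numbers. Otherwise it follows from (7) and the preceding estimate. Also $|\langle\tilde h,Z^\alpha\rangle|\le\sigma_k\sigma_{k'}$ always. Summing with geometric weights gives
$$\Big|\sum_{\alpha\ne\beta}u_\alpha\langle\tilde h,Z^\alpha\rangle\Big|\le o_P(1)\,V_k\|u\|_V/n.\tag{16}$$
Moreover,
$$\langle\tilde h,Z^\beta\rangle\ge\sigma_k^2-\frac1n\sum_{t\notin\mathcal C}h_t^2-\bar h^2.$$
By (7), for large $M$ this is at least $\sigma_k^2/2$ with limiting probability at least $1-\eta$, simultaneously for the finitely many $\beta$ with $|j|\le m_0$.

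Given $u\neq0$, choose $k$ attaining $\|u\|_V$. By (4), one of these $\beta=(k,j)$ has $|u_\beta|\ge c_0\|u_k\|$. Put $\tau=\operatorname{sign}(u_\beta)A'/V_k$, where $A'=4A/c_0$. Then $|\tau h_t^\circ|\le2A'$ and $|\tau|\,|h|_n=A'/\sqrt n$.

By (10), $\mathcal E(x,\tau)\le O_P(1/n)$ for all $x$. By (11), $\mathcal E(x,\tau)\le0$ for $|x|\ge M+1+2A'$. Now (9), (12), (15) and (16) give
$$nR(u)\ge A'\big(c_0/2-o_P(1)\big)\|u\|_V-O_P(1).$$
This proves (a).

*Proof of (b).* Write $u=\delta w$, with $\delta=\|u\|$ and $w\in\mathcal W$. We construct a finite family of functions $h$, each with mean $0$, variance $1$ and at most linear growth in its Gaussian arguments. The family will have the property that for every $w$, some member satisfies
$$\langle\tilde h,wZ\rangle\ge(1+3c-o_P(1))K_n.\tag{17}$$

*Case I.* By Cauchy–Schwarz and non-Gaussianity,
$$\operatorname{sd}(Z_{k,t})>E[G_{k,t}Z_{k,t}]=1,$$
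where the standard deviation may be infinite. Truncate $T_k$ at a high level and standardize it to obtain a bounded function $\psi_k$. The truncation and the remainder are both nondecreasing, so their covariance is nonnegative. Hence $\kappa_k=E[\psi_k(G_{k,t})Z_{k,t}]>1$ when the level is high enough.

Fix $1<\kappa<\min_k\kappa_k$. By compactness, there are finitely many finitely supported unit vectors $w'$ with $w'_{\alpha_0}=0$, such that each $w$ has $\sum\kappa_kw_\alpha w'_\alpha\ge\kappa$ for one of them. Take $h_t=\sum w'_\alpha\psi_k(G_t^\alpha)$.

For each $\alpha\ne\alpha_0$, the law of large numbers gives $\langle\tilde h,Z^\alpha\rangle\to p_M\kappa_kw'_\alpha$. These inner products are $O_P(1)$ uniformly in $\alpha$, because $h$ is bounded and the noise is integrable. Choose $M$ with $p_M\kappa>1$. Then (17) holds with $1+3c=p_M\kappa$.

*Case II.* Put $\kappa=4/c_0$ and $\psi(x)=\kappa x1\{|x|>M_1\}$, with $M_1$ chosen to give variance one. For $\beta\ne\alpha_0$ with lag at most $m_0$ in absolute value, take $h=\psi(G^\beta)$. By (6) and (7),
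$$\sum_{\alpha\ne\beta}\rho^{|j|}|\langle\tilde h,Z^\alpha\rangle|=O_P(\operatorname{av}|Z|)=o_P(K_n).$$
By (5), $\max_t|\psi(G_t)-\kappa g_t|=O_P(1)$. Writing $g^\beta$ for the corresponding shift of $g$, we obtain
$$\langle\tilde h,Z^\beta\rangle=\kappa\Big(K_n-\frac1n\sum_{t\notin\mathcal C}g_t^\beta Z_t^\beta\Big)+o_P(K_n).$$
By (6) and (7), for large $M$ the subtracted term is at most $K_n/4$ for all these $\beta$, with limiting probability at least $1-\eta$. Choose $\beta$ with $|w_\beta|\ge c_0$, and multiply $h$ by the sign of $w_\beta$. Then (17) holds with $c=1/2$.

In either case, apply Lemma 10 with $\tau=\delta\le\delta_n$. For $|x|\le M+2$, (10) gives
$$\mathcal E(x,\delta)\le\tfrac12\delta^2(1+o_P(1))\Phi'(x)+\delta\,O_P(n^{-1/2}).$$
For small $c_1>0$ we have $\operatorname{av}\exp(c_1\tilde h^2)=O_P(1)$. Also $(z-z')_+\le Ce^{c_1(z^2-z'^2)}$ for $z,z'\ge0$. So for $|x|>M+2$, (11) gives
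$$\mathcal E(x,\delta)\le\delta\,O_P(1)\,e^{-c_1(|x|-M-1)^2/\delta^2}=o_P(1)\,\delta^2\Phi'(x).$$
By (2) and (15), the sum in (9) is therefore at most
$$\tfrac12\delta^2(1+o_P(1))D_n(y)+\delta\,O_P(n^{-1/2}).$$
The triangle inequality gives $D_n(y)=K_n(1+o_P(1))$. Together with (12) and (17), this yields
$$R(u)\ge(\tfrac12+3c-o_P(1))\delta^2K_n-\delta\,O_P(n^{-1/2}).$$
Finally, $\delta\,O_P(n^{-1/2})\le c\delta^2K_n+O_P(1/n)$, because $1/K_n=O_P(1)$. This proves (b).

*Conclusion.* Choose $\epsilon\in(0,1)$ with $(1-\epsilon)(\frac12+c)=\frac12$. Apply (a) to $\epsilon R(u)$ and (b) to $(1-\epsilon)R(u)$. Choose $A$ so that $\epsilon A-1$ exceeds the factor $O_P(1)$ in (14) with probability at least $1-\eta$. On that event,
$$D_n(y)\ge K_n(1+\tfrac12\|u\|^2)+\frac{\|u\|_V-O_P(1)}{n}.$$
Since $1+x/2\ge\sqrt{1+x}$, the proposition follows. ∎

## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Rescale the rows $\hat\pi_i$ of $\hat\Pi$ so that the rows $a^i$ of $\hat A=\hat\Pi\Pi_0^{-1}$ have norm one. Hadamard's and Jensen's inequalities give $\mathfrak m(\hat A)\le1$. Since $\mathfrak m$ is multiplicative, comparison with $\Pi_0$ and Lemma 6 give
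$$\prod_iD_n(\hat Z(\hat\pi_i))\le\frac{\prod_iD_n(\hat Z(\hat\pi_i))}{\mathfrak m(\hat A)}=\mathfrak m(\Pi_0)J_n(\hat\Pi)\le\prod_kK_{n,k}+o_P(1/n).\tag{18}$$
By Lemmas 6 and 8, $\prod_i\mathcal N(a^i)/\mathfrak m(\hat A)\le1+o_P(1)$. Lemma 7 then forces $\mathcal N(a^i)\to1$ and $\mathfrak m(\hat A)\to1$ in probability.

By compactness and the equality case of Lemma 7, each $a^i$ is within $o_P(1)$ in $\ell^1$ of some $\pm e_{(k_i,j_i)}$ with $|j_i|\le m_0$. If two of the $k_i$ coincided, $\det\hat A$ would be uniformly small on the unit circle. Hence whp $(k_i)$ is a permutation.

Write $a^i=\gamma_iz^{j_i}(e_{(k_i,0)}+u^i)$, with $u^i_{(k_i,0)}=0$. Then $\|u^i\|=o_P(1)$ and $|\gamma_i|=(1+\|u^i\|^2)^{-1/2}$. The entries of $u^i$ are rational of bounded degree, with poles bounded away from the unit circle. By Lemma 5, $u^i$ lies in a fixed cone of the form $\mathcal U$.

There are finitely many possible pairs $(k_i,j_i)$. By stationarity we may apply Lemma 6 and Proposition 9 on each shifted window $\{1-j_i,\dots,n-j_i\}$. Such a shift replaces boundedly many noise values, each of size $O_P(1)$, so it changes $V_k$ by a factor $1+o_P(1)$.

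The shift lowers $K_{n,k}$ by at most $O_P(1/n)$. To see this, put the new values in the vacated positions to form a vector $Z'$. Then $D_n(Z')\ge K_{n,k}+\langle g,Z'-Z\rangle$, and $Eg_t^2\le1$ for each $t$.

Finally, $s_n\|u\|=o_P(1)\|u\|_V$, because $\sqrt n/V_k=O_P(1)$. Thus whp
$$D_n(\hat Z(\hat\pi_i))\ge K_{n,k_i}+\frac{\frac12\|u^i\|_V-O_P(1)}n.\tag{19}$$
Either $d=1$, or all $K_{n,k}\to1$. In both situations, (18) and (19) imply $\|u^i\|_V=O_P(1)$ and $J_n(\hat\Pi)=J_n(\Pi_0)+O_P(1/n)$.

Let $\Lambda_n$ have entry $\gamma_iz^{j_i}$ in position $(i,k_i)$, multiplied by the original row scale. Let row $k_i$ of $U_n$ be $u^i$. This proves the theorem. ∎

*Proof of Corollary 2.* Suppose $\phi/\theta$ is a scalar multiple of $z^j(1+u)\phi_0/\theta_0$, with $j$ in a fixed finite set. Rescale $\phi$ and $\theta$ so that the scalar is one and $\|\theta\|=1$. Then
$$\mathcal T_j(\phi,\theta):=z^{-j}\phi\theta_0-\theta\phi_0=u\theta\phi_0$$
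has norm at most $C\|u\|$. The map $\mathcal T_j$ is linear on a finite-dimensional space. A nonzero element of its kernel has $\phi,\theta\ne0$, $\phi_0\mid\phi$ and $\theta_0\mid\theta$.

At the true orders, the kernel is therefore zero for $j\ne0$, and is spanned by $(\phi_0,\theta_0)$ for $j=0$. By Theorem 1, whp $j=0$, and the rescaled estimate lies within $O_P(1/V_1)$ of this line. Renormalizing the constant terms proves (i).

If $p<p_0$ or $q<q_0$, every $\mathcal T_j$ is injective, so $\|u\|$ is bounded below on $\mathcal M_{p,q}$. Lemmas 6–8, compactness and $\mathfrak m(a)\le\|a\|$ then give $\inf J_n\ge(1+c)J_n(\Pi_0)$ whp, for some $c>0$.

If $p\ge p_0$ and $q\ge q_0$, Theorem 1 gives $\log\inf J_n=\log J_n(\Pi_0)+O_P(1/n)$. The penalty tends to zero and dominates $1/n$, which proves (ii).

An all-pass filter is a monomial times $\phi/\theta$ with $\theta=z^p\phi(1/z)$, so the same argument applies. ∎

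## 7. Proof of Theorem 3

We keep $EZ_t=0$ but do not normalize $K$. Note that $f$ is bounded, and that
$$L=\int_0^1\frac{f(F^{-1}(\xi))}{I(\xi)}\,d\xi<\infty.$$
Fix $w\in\ell^1$ with $w_0=0$, and put $W=wZ$. If $v_t$ is an $\mathcal O$-measurable function of $G_t$, then (8) and $\operatorname{av}Z=O_P(n^{-1/2})$ give
$$\sqrt n\langle v,W\rangle=O_P(|v|_n\|w\|_1).\tag{20}$$

**Lemma 11.** $nR(w/\sqrt n)\to\frac12\sigma^2L\|w\|^2$ in probability.

*Proof.* The sum of the $n-i$ largest coordinates of $y$ is
$$S_i(y)=\min_x\Big\{(n-i)x+\sum_t(y_t-x)_+\Big\}.$$
With $\Delta_i=s_{i+1}-s_i$, we have $nR(w/\sqrt n)=\sum_i\Delta_ib_i(W)$, where
$$b_i(W)=S_i(Z+W/\sqrt n)-S_i(Z)-n^{-1/2}\sum_{\operatorname{rk}(t)>i}W_t.$$
Each $b_i$ is nonnegative and convex in $W$. Since $I''=-1/I$,
$$\Delta_i=\int\frac{(1-|n\xi-i|)_+}{I(\xi)}\,d\xi.$$
Concavity of $I$ gives $n\Delta_i\le2/I(i/n)$. Also $n\Delta_iI(i/n)\to1$ uniformly for $i/n$ in compact subsets of $(0,1)$.

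*Step 1: one quantile.* This is the usual quantile-regression expansion. For a.e. $\xi$, the point $q=F^{-1}(\xi)$ satisfies $F'(q)=f(q)>0$. Fix such a $\xi$ and take $i=\lceil n\xi\rceil$. Put
$$\chi(z,y)=(z+y)_+-z_+-y1\{z>0\},\qquad\Gamma_n(v,W)=\sum_t\chi\Big(Z_t-q,\frac{W_t-v}{\sqrt n}\Big).$$
Note that $0\le\chi(z,y)\le|y|1\{|z|\le|y|\}$. We claim that for fixed $v$,
$$\Gamma_n(v,W)\xrightarrow{P}\tfrac12f(q)(\sigma^2\|w\|^2+v^2).\tag{21}$$

Let $W'_t$ be a bounded function of finitely many $Z_{t-j}$, $j\ne0$. Since $W'_t$ is independent of $Z_t$, the mean of $\Gamma_n(v,W')$ tends to $\frac12f(q)E(W'_t-v)^2$. Its variance is $O(n^{-1/2})$. Furthermore,
$$E|\Gamma_n(v,W)-\Gamma_n(v,W')|\le\|f\|_\infty E\big[|W_t-W_t'|(|W_t-v|+|W_t'-v|)\big].$$
So approximation in $L^2$ proves (21).

Substitute $x=q+v/\sqrt n$ in $S_i$. With $\zeta_n=(n-i-\#\{t:Z_t>q\})/\sqrt n=O_P(1)$, we get
$$b_i(W)=\min_v\{v\zeta_n+\Gamma_n(v,W)\}-\min_v\{v\zeta_n+\Gamma_n(v,0)\}+\sqrt n\big\langle1\{Z>q\}-1\{\operatorname{rk}>i\},W\big\rangle.$$
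The last term is $o_P(1)$ by (20). Convex functions that converge pointwise in probability converge uniformly on compact sets [19]. Hence
$$b_i(W)\xrightarrow{P}\tfrac12f(q)\sigma^2\|w\|^2.\tag{22}$$

*Step 2: domination.* Let $\mathcal G_n\in\mathcal O$ be the event that every interval $J$ contains at most $C(nP(Z_1\in J)+\log n)$ of the $Z_t$. Chernoff's bound on the $1/n$ quantile grid gives $P(\mathcal G_n)\to1$. Taking $x=Z_{(i)}$ in $S_i$ gives
$$b_i(W)\le\sum_t\frac{|W_t|}{\sqrt n}\,1\Big\{|Z_t-Z_{(i)}|\le\frac{|W_t|}{\sqrt n}\Big\}.\tag{23}$$
Put $\omega_i=\min(F,1-F)(Z_{(i)})$. By the density condition, the interval of radius $y$ around $Z_{(i)}$ has $F$-mass at most $Cy\{\omega_i^\gamma+(y\wedge1)^\gamma\}$.

First let $W_t=\psi(Z_{t-j})$ with $j\ne0$ and $|\psi(z)|\le C|z|$. Average (23) given $\mathcal O$, and then use $E\omega_i^\gamma\le C(\min(i,n-i)/n)^\gamma$. This yields
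$$E[b_i(W)1_{\mathcal G_n}]\le C\Big(\frac{\min(i,n-i)}n\Big)^\gamma E\psi(Z_1)^2+\epsilon_n,\tag{24}$$
where, by the moment assumption,
$$\epsilon_n=CE\big[Z_1^2(1\wedge|Z_1|/\sqrt n)^\gamma\big]+\frac{C\log n}{\sqrt n}=o(1/\log n).$$
By convexity, (24) extends to $W_t=\sum w_j\psi(Z_{t-j})$, with constants depending on $\|w\|_1$.

Take $\psi(z)=z$. Since $\sum\Delta_i=2s_n$, the indices with $\min(i,n-i)\le\eta n$ contribute at most
$$C\int_0^\eta\frac{\xi^\gamma}{I(\xi)}\,d\xi+o(1)$$
to $E[nR(w/\sqrt n)1_{\mathcal G_n}]$. The integral tends to zero with $\eta$.

For the remaining indices, split $W=W'+W''$ by truncating the noise at a high level. Then $b_i(W)\le\frac12b_i(2W')+\frac12b_i(2W'')$. On $\mathcal G_n$, the first term is bounded by (23), and the second has small expectation by (24). So (22) also holds in $L^1$ after multiplication by $1_{\mathcal G_n}$. Integrate over $\xi\in[\eta,1-\eta]$ by bounded convergence, and let $\eta\to0$. ∎

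*The limit law.* Divide $\Pi_\vartheta/\Pi_0$ by its constant Laurent coefficient, and call the result $1+u(\vartheta)$. Near $\vartheta_0$, the map $u$ is smooth into $\ell^1$ and takes values in a cone $\mathcal U$. For $h$ in a bounded set,
$$u(\vartheta_0+h/\sqrt n)=w(h)/\sqrt n+w^{(2)}(h)/n+O(n^{-3/2}),\qquad w(h)_j=h'c_j\quad(j\ne0).$$
The first two terms lie in a fixed finite-dimensional subspace of $\ell^1$. On that subspace, Lemma 11 holds locally uniformly by convexity. The remainder changes $D_n$ by $O_P(n^{-3/2})$, and $\langle g,w^{(2)}(h)Z\rangle=o_P(1)$ by (20). Also,
$$\log\mathfrak m(1+u)=-\tfrac12\sum_ju_ju_{-j}+O(\|u\|_1^3).$$
With Lemma 6, these facts give, locally uniformly in $h$,
$$n\big\{\mathfrak m(\Pi_0)J_n(\Pi_{\vartheta_0+h/\sqrt n})-K_n\big\}=\sqrt n\langle g,w(h)Z\rangle+\tfrac12h'Hh+o_P(1).\tag{25}$$

The empirical Gaussian quantile function converges in $L^2$, so $|g-G|_n\to0$. By (20) we may replace $g$ by $G$ in (25). The sequences $G_tZ_{t-j}$ and $G_tZ_{t-l}$, for $j,l\ne0$, have long-run covariance $\sigma^21\{l=j\}+K^21\{l=-j\}$. Apply the central limit theorem for finite-range dependent sequences, and use (8) to discard distant lags. The linear term in (25) then converges to $h'Y$, with $Y\sim\mathrm N(0,\Omega)$.

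If $h'\mathsf Ph=0$, the corresponding directional derivative $\dot\phi/\phi_0-\dot\theta/\theta_0$ is constant. It vanishes at $z=0$, so coprimality and the degree bounds force $h=0$. For all-pass models, the positive-power part of the derivative is $\dot\phi/\phi_0$, and again $h=0$. Thus $\mathsf P\succ0$.

Cauchy–Schwarz gives $-\mathsf P\preceq\mathsf S\preceq\mathsf P$, $K<\sigma$, and $KL\ge(\int f)^2=1$. Consequently $\Omega\succ0$, and
$$H=\Omega/K+Q,\qquad Q=\sigma^2(L-1/K)\mathsf P\succeq0.$$
In particular $H\succ0$. By Corollary 2, $\sqrt n(\hat\vartheta-\vartheta_0)$ is tight, so (25) gives the stated normal limit. Finally,
$$\Sigma^{-1}=\Omega/K^2+2Q/K+Q\Omega^{-1}Q\succeq\Omega/K^2,$$
which is (1). ∎

## 8. Proof of Theorem 4

Put $D_\lambda(Y)=\int_0^1\lambda F_Y^{-1}$. For finite-variance noise, Jaeckel's dispersion divided by $n$ converges to $D_\lambda$ of the stationary residual, locally uniformly in $\phi$. Indeed, both the discretized scores and the empirical quantile function converge in $L^2$, and Cauchy–Schwarz gives an $O_P(1)$ local Lipschitz constant in $\phi$.

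At the false parameter $\phi\equiv1$, the residual is $X_0=\sum a_jZ_{-j}$, where $a(z)=\phi_0(1/z)/\phi_0(z)$. It therefore suffices to find a law with $D_\lambda(X_0)<D_\lambda(Z_0)$. Here $\|a\|=1$ and $a$ is not a monomial, so $|\sum_ja_j^{l+1}|<1$ for $l\ge2$.

Take an odd, nonzero $\psi\in C_c^\infty$, and set $Z_t=G_t+\epsilon\psi(G_t)$. For small $\epsilon>0$, this law is symmetric and non-Gaussian. Its density is smooth, positive, and equal to $\Phi'$ outside a compact set. With $\ell=\lambda\circ\Phi$,
$$D_\lambda(Z_0)=D_\lambda(G_0)+\epsilon E[\ell(G_0)\psi(G_0)].$$

Write $X_0=G'+\epsilon Y$, where $G'=\sum a_jG_{-j}$ is standard normal and $Y=\sum a_j\psi(G_{-j})$ is bounded. Put $\ell^\epsilon=\lambda(F_{X_0}(X_0))$. This variable has the law of $\ell(G')$ and converges to it almost surely as $\epsilon\to0$, hence also in $L^2$. The rearrangement inequality gives
$$D_\lambda(X_0)=E[\ell^\epsilon X_0]\le D_\lambda(G_0)+\epsilon E[\ell(G')Y]+o(\epsilon).$$
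Let $\ell_l$ and $\psi_l$ be the coefficients in the orthonormal Hermite basis $(H_l)$. Since $E[H_l(G')\mid G_{-j}]=a_j^lH_l(G_{-j})$,
$$D_\lambda(X_0)-D_\lambda(Z_0)\le\epsilon\mathcal L_1(\psi)+o(\epsilon),\qquad\mathcal L_1(\psi)=-\sum_{l\ge3}\Big(1-\sum_ja_j^{l+1}\Big)\ell_l\psi_l.$$
The function $\ell$ is odd and not linear, so $\mathcal L_1$ is a nonzero continuous functional on the odd functions in $L^2(\Phi)$. By density, some admissible $\psi$ has $\mathcal L_1(\psi)<0$. This proves the first assertion.

Now assume A1 and A4 of [1]: $\lambda$ is strictly increasing and has a uniformly continuous derivative. The density assumptions A2 and A3 hold for our law. Assumption A5 says that $\sigma^2\tilde L>\tilde K$, where
$$\tilde L=E\frac{\ell'(G_0)}{1+\epsilon\psi'(G_0)},\qquad\tilde K=E[\ell(G_0)Z_0].$$
Expanding in $\epsilon$ gives
$$\sigma^2\tilde L-\tilde K=\epsilon\mathcal L_2(\psi)+O(\epsilon^2),\qquad\mathcal L_2(\psi)=-\sum_{l\ge3}(l+1)\ell_l\psi_l.$$

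Both functionals are continuous for the norm $(E[\psi(G_0)^2+\psi'(G_0)^2])^{1/2}$. In that norm, odd test functions approximate every odd Hermite polynomial. Since $\ell$ is bounded and nonconstant, infinitely many $\ell_l$ are nonzero. The ratio $(l+1)/(1-\sum_ja_j^{l+1})$ tends to infinity, so $\mathcal L_1$ and $\mathcal L_2$ are linearly independent. Choose $\psi$ with $\mathcal L_1(\psi)<0<\mathcal L_2(\psi)$, and take $\epsilon$ small. ∎

## References

1. B. Andrews, R. A. Davis, F. J. Breidt (2007). Rank-based estimation for all-pass time series models. *Ann. Statist.* 35. arXiv:0708.1929.
2. B. Andrews, M. Calder, R. A. Davis (2009). Maximum likelihood estimation for α-stable autoregressive processes. *Ann. Statist.* 37.
3. B. Andrews, R. A. Davis (2013). Model identification for infinite variance autoregressive processes. *J. Econometrics* 172.
4. F. J. Breidt, R. A. Davis, A. A. Trindade (2001). Least absolute deviation estimation for all-pass time series models. *Ann. Statist.* 29.
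5. P. J. Brockwell, A. Lindner (2010). Strictly stationary solutions of autoregressive moving average equations. *Biometrika* 97.
6. H. Chernoff, I. R. Savage (1958). Asymptotic normality and efficiency of certain nonparametric test statistics. *Ann. Math. Statist.* 29.
7. R. A. Davis, J. Zhang (2018). Semi-parametric estimation for non-Gaussian non-minimum phase ARMA models. *J. Time Ser. Anal.* 39.
8. D. Donoho (1981). On minimum entropy deconvolution. In *Applied Time Series Analysis II*. Academic Press.
9. S. Fries, J.-M. Zakoïan (2019). Mixed causal-noncausal AR processes and the modelling of explosive bubbles. *Econometric Theory* 35.
10. E. Gassiat (1993). Adaptive estimation in noncausal stationary AR processes. *Ann. Statist.* 21.
11. C. Gouriéroux, A. Monfort, J.-P. Renne (2020). Identification and estimation in non-fundamental structural VARMA models. *Rev. Econ. Stud.* 87.
12. M. Hallin (1994). On the Pitman non-admissibility of correlogram-based methods. *J. Time Ser. Anal.* 15.
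13. L. A. Jaeckel (1972). Estimating regression coefficients by minimizing the dispersion of the residuals. *Ann. Math. Statist.* 43.
14. A. Jha, M. Besserve, S. Buchholz (2026). Linear independent component analysis via optimal transport. arXiv:2607.14081.
15. O. Johnson, R. Samworth (2005). Central limit theorem and convergence to stable laws in Mallows distance. *Bernoulli* 11.
16. F. Laplante, C. Ambroise, P. Humbert (2026). Contrast-free ICA and causal inference via Wasserstein distances to the Gaussian. arXiv:2607.12832.
17. K.-S. Lii, M. Rosenblatt (1996). Maximum likelihood estimation for nonGaussian nonminimum phase ARMA sequences. *Statist. Sinica* 6.
18. D.-T. Pham (2000). Blind separation of instantaneous mixture of sources based on order statistics. *IEEE Trans. Signal Process.* 48.
19. D. Pollard (1991). Asymptotics for least absolute deviation regression estimators. *Econometric Theory* 7.
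20. G. R. Shorack, J. A. Wellner (1986). *Empirical Processes with Applications to Statistics*. Wiley.
21. H. Tanaka (1973). An inequality for a functional of probability distributions and its application to Kac's one-dimensional model of a Maxwellian gas. *Z. Wahrsch. Verw. Gebiete* 27.
22. A. W. van der Vaart, J. A. Wellner (1996). *Weak Convergence and Empirical Processes*. Springer.
23. C. Velasco (2022). Estimation of time series models using residuals dependence measures. *Ann. Statist.* 50, 3039–3063.
24. C. Velasco (2020). Identification and estimation of structural VARMA models using higher order dynamics. arXiv:2009.04428.
25. C. Velasco, I. N. Lobato (2018). Frequency domain minimum distance inference for possibly noninvertible and noncausal ARMA models. *Ann. Statist.* 46, 555–579.
26. R. Wu (2011). Least absolute deviation estimation for general ARMA time series models with infinite variance. *Statist. Sinica* 21, 779–805.
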